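# Periodic Orbits and Limit Sets of a Continuous-Time Networked Control System

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang, Chen, Chen & D'Amico [2007] studied a feedback loop in which a measurement is transmitted only when it leaves a deadband. They characterized the simplest periodic orbits of a scalar loop, and asked whether the irregular motion in their simulations of a continuous-time second-order loop is true chaos. We answer this question, for loops of every order $n\ge2$ with real poles and no zeros, as follows: 1) Prove that every bounded trajectory approaches a single, possibly grazing, cycle, or else has a limit set made of equilibria and connecting orbits. 2) Show that every periodic orbit has one maximum and one minimum per period, and give a necessary and sufficient condition for cycles to exist when the plant is stable. 3) Show that a stabilized second-order loop has finitely many periodic orbits for each offset of the transmitted values, all exponentially stable unless they graze. 4) Show that a single zero can produce robust chaos, already in order two.

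**Keywords:** deadband, discrete Lyapunov function, first-return map, hybrid system, networked control system, Poincaré–Bendixson theorem.

## 1 Introduction

Consider a control loop closed over a shared network. A simple way to reduce its traffic is to transmit a measurement only when it differs from the last transmitted one by more than a threshold $\delta$ [Otanez *et al.*, 2002]. This rule is called deadband or send-on-delta transmission. It turns a linear loop into a hybrid system, whose long-term behavior determines both the control error and the network load. Earlier work on this behavior falls into three categories.

The first category studies the loop as a dynamical system. Zhang & Chen [2005] found fixed points, periodic orbits and aperiodic orbits in the scalar discrete-time loop. Zhang *et al.* [2007] constructed first-return maps for it and characterized the orbits that close at the first return, which they called type 1. Zhang *et al.* [2011] showed that periodic orbits are absent for almost all parameters. Section 6 of Zhang *et al.* [2007] introduces a continuous-time second-order loop. Its simulations suggest sensitive dependence and attractors other than equilibria and cycles, and the authors ask whether this is chaos or numerical error.

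The second category looks for limit cycles in event-based loops. Cervin & Åström [2007] and Chacón *et al.* [2013] compute cycles with a prescribed switching pattern, and Miguel-Escrig *et al.* [2022] use describing functions. For relays, Gonçalves *et al.* [2001] give a sufficient test for global stability of a given cycle, and Tong *et al.* [2026] study unimodal oscillations in discrete time. These methods do not determine the limit set of an arbitrary trajectory of a deadband loop, which may visit many levels.

The third category extends the Poincaré–Bendixson theorem. Mallet-Paret & Smith [1990] proved it for smooth monotone cyclic feedback systems, Fiedler & Mallet-Paret [1989] for scalar parabolic equations, and Mallet-Paret & Sell [1996] for cyclic systems with delay. These results, like that of Feng *et al.* [2016], need a continuous semiflow. The deadband loop has none, because a trajectory that just misses a threshold separates from one that just reaches it. The versions for hybrid and switched systems in Clark *et al.* [2018], Bochi & Morris [2026] and Carvalho *et al.* [2026] rely on low dimension, and planar hybrid systems in general can be chaotic [Llibre & Santana, 2024].

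In this paper we prove the Poincaré–Bendixson alternative for the continuous-time deadband loop in every order $n\geq 2$. No transversality, genericity or stability of the plant is assumed. The count of sign changes that we use comes from Mallet-Paret & Smith [1990]. The comparison of a solution with its own time shifts follows Fiedler & Mallet-Paret [1989]. What is new is that the held value can be included in the count, and that the argument can be completed without continuous dependence or backward uniqueness.

Sec. 2 describes the system and states the main theorem. Sec. 3 introduces the count, and Sec. 4 proves the theorem. Sec. 5 treats periodic orbits and the example of Zhang *et al.* [2007]. Sec. 6 gives a chaotic loop with a zero, and Sec. 7 concludes.

## 2 The Network Protocol

Let $n\ge2$, let the $a_i$ be real and the $b_i$ nonzero, and consider
$$\dot x_i=a_ix_i+b_ix_{i+1}\quad(1\le i<n),\qquad \dot x_n=a_nx_n+b_nv ,$$
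where $v$ is the last transmitted value of $x_1$. For $n=2$ this is the continuous-time system of Zhang *et al.* [2007]. Rescaling gives $\delta=1$ and
$$\dot x_i=a_ix_i+x_{i+1}\quad(1\le i\le n),\qquad x_{n+1}:=-kv,\qquad y:=x_1, \tag{1}$$
with $k=-b_1\cdots b_n\neq0$. Equivalently, $\prod_i(d/dt-a_i)\,y=-kv$.

The protocol is as follows. If $|y(0)-v(0_-)|>1$, then $v(0)=y(0)$. Afterwards $v$ is held until the infimum of the times at which $|y-v|$ would exceed 1. At that instant a *transmission* sets $v=y$. We take $v$ right-continuous and call the resulting solution $X=(x,v)$ a *trajectory*. Its future is determined by its present state.

Each transmission at a positive time changes $v$ by $\pm1$. Hence the *offset* $v \bmod 1$ is conserved. The *phase curve* $\pi=(y,\dot y)$ is continuous, because $\dot y=a_1x_1+x_2$.

Let $A$ be the matrix obtained by putting $v=y$ in (1). Then (1) is $\dot x=Ax$ with a forcing term bounded by $|k|$. So if $A$ is Hurwitz, all trajectories approach a fixed bounded set.

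Let $X$ be bounded. Then its transmissions are separated by a fixed positive time. Write $X^t=X(t+\cdot)$, extended as a constant before time $-t$. Fix a metric for uniform convergence of $x$ on compact time intervals. The set
$$\Omega=\{\lim X^{t_j}: t_j\to\infty\}$$
is nonempty, compact and shift invariant, by the Arzelà–Ascoli theorem. We call its members *limit solutions*.

Along a subsequence the transmission times converge too. Thus each limit solution solves (1) on $\mathbb R$ with $|y-v|\le1$, and each jump of $v$ has size 1 and lands on $y$. Since $v$ can be read from the last equation of (1), convergence of $x$ always implies convergence of the transmission times, and of $v$ at all other times.

A limit solution obeys the protocol except possibly at *grazing* instants, where $|y-v(t_-)|=1$ and $\dot y=0$. There it may or may not transmit. A *cycle* is a nonconstant periodic limit solution. A cycle that does not graze is a periodic trajectory.

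**Theorem 1.** *For every bounded trajectory of (1), exactly one of the following holds.*

*(i) $\Omega$ consists of the time shifts of a single cycle.*

*(ii) Every member of $\Omega$ has finitely many transmissions, and is an equilibrium or tends to equilibria as $t\to\pm\infty$.*

For constant $v$, system (1) is linear with real eigenvalues. A solution that is bounded on a half-line therefore converges along it. So every cycle transmits infinitely often, and the second clause of (ii) follows from the first. It remains to prove (i) when some member of $\Omega$ transmits infinitely often.

## 3 Counting Sign Changes

For two solutions $Y,Z$ with the same offset, put
$$w=x^Y-x^Z,\qquad \nu=v^Y-v^Z\in\mathbb Z,\qquad z=(w_1,\dots,w_n,-k\nu).$$
Between transmissions,
$$\dot z_i=a_iz_i+z_{i+1}\quad(i\le n),\qquad \dot z_{n+1}=0. \tag{2}$$
For $z\ne0$, let $S(z)$ be the number of sign changes in $z$ after its zero entries are deleted. Let $V(z)$ be the least integer not below $S(z)$ that is odd if $k>0$ and even if $k<0$. Note that $\pi^Y=\pi^Z$ exactly when $w_1=w_2=0$.

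**Lemma 1.** *Let $Y,Z$ be trajectories with the same offset that never coincide. Then $V(z(t))$ is nonincreasing. If $\pi^Y(t_0)=\pi^Z(t_0)$, then $V(z(t))\ge V(z(t_0))+2$ for $t<t_0$.*

**Proof.** By forward uniqueness, $z(t)$ and $z(t_-)$ never vanish. Fix $t_0$.

By (2), just after $t_0$ each zero entry of $z(t_0)$ takes the sign of the next nonzero entry, or stays zero if there is none. So $S$ is constant on some interval $[t_0,t_0+\varepsilon)$.

Just before $t_0$, the nonzero entries of $z(t_{0-})$ keep their signs, so $S(z(t))\ge S(z(t_{0-}))$. Suppose $w_1(t_0)=w_2(t_0)=0$, and let $z_j$, $j\ge3$, be the first nonzero entry of $z(t_{0-})$. For $i\le j$, the entry $z_i(t)$ has the sign of $z_j\cdot(t-t_0)^{j-i}$. These signs alternate, so $S(z(t))\ge S(z(t_{0-}))+2$.

It remains to show that $V(z(t_0))\le V(z(t_{0-}))$ at a transmission. Only the last entry changes. If it becomes zero or keeps its sign, $S$ does not increase. Otherwise, after exchanging $Y$ and $Z$ if necessary, $\nu(t_{0-})\le0<\nu(t_0)$. Either $v^Y$ has jumped up or $v^Z$ has jumped down. At $t_0$ we then have, respectively,
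$$y^Y=v^Y\ge v^Z+1\ge y^Z\qquad\text{or}\qquad y^Z=v^Z\le v^Y-1\le y^Y .$$
Thus $w_1(t_0)\ge0$.

If $w_1(t_0)=0$, the relevant chain consists of equalities. Then only one of the two trajectories transmits, and $\nu(t_{0-})=0$. Continue both with their common old input. They start on the same edge of the deadband, and only the transmitting one leaves the deadband. So $w_1>0$ just after $t_0$ in this continuation. By (2), the first nonzero entry of $w(t_0)$ is positive.

In either case the nonzero entries of $z(t_0)$ begin with a positive one and end with one having the sign of $-k$. Hence $S(z(t_0))$ already has the parity required of $V$. It is at most $S(z(t_{0-}))+1$, and therefore at most $V(z(t_{0-}))$. ∎

The function $V$ is not continuous, so limits must be taken at suitable times. Call $t$ *regular* for $(Y,Z)$ if neither solution transmits at $t$ and $w_i(t)\neq0$ for all $i\le n$.

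**Lemma 2.** *Let $Y,Z$ be trajectories or limit solutions with the same offset.*

*(a) Regularity, and the value of $V$ at a regular time, persist under small changes of $Y$, $Z$ and $t$ within that offset.*

*(b) Every open interval on which $\nu\ne0$ contains regular times. If $\nu=0$ on an open interval in which $Y$ transmits $n$ times, then $Y=Z$ on it.*

*(c) Let $I$ be a maximal nondegenerate interval on which $Y=Z$. If $I$ has a finite left endpoint, there are regular times just before it with $V\ge2$. If $I$ has a finite right endpoint, there are regular times just after it with $V\le1$.*

*(d) If $Y,Z$ are periodic and $V$ is nonincreasing along their regular times, then $V$ is constant along those times.*

**Proof.** (a) The integer $\nu$ and the signs of the $w_i$ are locally constant.

(b) The $w_i$ are analytic between transmissions. If one of them vanishes on an interval, then by (2) so do all later entries of $z$, including $-k\nu$. This proves the first claim. If $\nu=0$, then $\prod_i(d/dt-a_i)w_1=0$, and $w_1=0$ at every transmission. By Rolle's theorem, a nonzero solution of this equation has at most $n-1$ zeros. So $w_1\equiv0$, and then $w\equiv0$.

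(c) At an endpoint $\alpha$ we have $w(\alpha)=0$. Also $\nu\ne0$ just outside $I$, by maximality. There $z_i(t)$ has the sign of $z_{n+1}\cdot(t-\alpha)^{n+1-i}$. So $S=n$ on the left and $S=0$ on the right.

(d) There are $r_j\to\infty$ with $(Y^{r_j},Z^{r_j})\to(Y,Z)$. By (a), each value taken at a regular time is taken again at arbitrarily late regular times. ∎

In particular, two distinct limit solutions have a regular time if one of them transmits infinitely often.

## 4 Limit Sets of Higher-Order Systems

Theorem 1 is clear if $X$ is eventually periodic or constant. Throughout this section we assume that it is not, and that some $Y_0\in\Omega$ transmits infinitely often. From now on $\pi(t)$ denotes the phase curve of $X$.

Lemma 1 applies to any two different shifts of $X$. Passing to the limit with Lemma 2(a), we see that $V$ is nonincreasing along the regular times of any pair in $\Omega$.

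### 4.1 A common value of $V$

For $s>0$, let $V_s(t)$ be the value of $V$ for the pair $(X,X^s)$ at time $t$.

**Lemma 3.** *There is an integer $\kappa$ with the following properties.*

*(a) $V_s(t)\ge\kappa$ for all $s>0$ and $t\ge0$. Consequently, if $V_s(t_0)=\kappa$, then $\pi(t)\ne\pi(t+s)$ for all $t>t_0$.*

*(b) If $Y,Z$ lie in the closure of the set of shifts of one limit solution, then $V=\kappa$ at every regular time of $(Y,Z)$.*

**Proof.** Let $\kappa(s)$ be the eventual value of the nonincreasing function $V_s$. If $Y\in\Omega$ and $(Y,Y^s)$ has a regular time, then $V=\kappa(s)$ at that time, by Lemma 2(a). The same time is regular for nearby $s$, so $\kappa(\cdot)$ is constant near $s$.

The pair $(Y_0,Y_0^s)$ has a regular time whenever $s$ is not a period of $Y_0$. If $Y_0$ is not periodic, $\kappa(\cdot)$ is therefore a constant $\kappa$. If $Y_0$ has least period $\tau$, then $\kappa(\cdot)$ is constant on $(0,\tau)$. Since $Y_0^{s+\tau}=Y_0^s$, it has the same value $\kappa$ at all $s\notin\tau\mathbb Z$.

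For any $s>0$, the pair $(X,X^s)$ has arbitrarily late regular times, by Lemma 2(b). At such a time we may change $s$ slightly, so that it is not a period of $Y_0$, without changing $V$. Hence $V_s\ge\kappa$ there, and so everywhere by monotonicity. The second claim in (a) follows from Lemma 1.

The same change of $s$ proves (b) for two shifts of one limit solution. The general case follows from Lemma 2(a). ∎

### 4.2 Arcs that cannot be crossed

The next lemma says that, in suitable circumstances, a fixed stretch of the phase curve avoids arcs traced much later.

**Lemma 4.** *Let $Y=\lim X^{t_j}$, let $\sigma\in\mathbb R$, and let $K$ be the closure of $\{Y^\theta:\theta\le\sigma\}$. Suppose there is $Z\in\Omega$ such that, for every $W\in K$, the pair $(Z,W)$ has a regular time with $V=\kappa$. Then there is $T$ such that, for all $T'>T$ and $\sigma'<\sigma$,*
$$\pi([T,T'])\cap\pi([t_j+\sigma',\,t_j+\sigma])=\emptyset\qquad\text{for all large }j.$$

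**Proof.** By compactness of $K$ and Lemma 2(a), there are neighborhoods $\mathcal U$ of $Z$ and $\mathcal W$ of $K$, and a number $R>0$, with this property. If $t,t'>R$, $X^t\in\mathcal U$ and $X^{t'}\in\mathcal W$, then the pair $(X^t,X^{t'})$ has $V=\kappa$ at some time in $(-R,R)$. By Lemma 3(a),
$$\pi(t+r)\neq\pi(t'+r)\qquad\text{for all } r\ge R.$$

Fix such a $t$ and put $T=t+R$. Given $t''\in[T,T']$ and $\theta\in[\sigma',\sigma]$, take $r=t''-t$ and $t'=t_j+\theta-r$. The number $\theta-r$ ranges over a compact subset of $(-\infty,\sigma]$. So $X^{t'}\in\mathcal W$ for large $j$, uniformly in $t''$ and $\theta$. Thus $\pi(t'')\ne\pi(t_j+\theta)$. ∎

We combine this with a planar observation. An *upward crossing* of a level $\ell$ is a time at which $y=\ell$ and $\dot y>0$. Its *speed* is $\dot y$. A level is *transversal* for a solution if $\dot y\ne0$ whenever $y=\ell$. Since $y$ is piecewise analytic, all but countably many levels are transversal.

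Let $C$ be an arc of the phase curve that meets the line $y=\ell$ only transversally. Suppose it runs from an upward crossing with speed $u_0$ to a later one with speed $u_1$. Close it by the vertical segment between its endpoints. Consider a point $(\ell',u)$ off this closed curve, with $u>0$ and $\ell'\neq\ell$ near $\ell$. The clockwise winding number about this point equals the number of times $C$ crosses $\ell'$ upward with speed above $u$.

A phase curve can pass through the vertical segment only from left to right. This gives:

**(W1)** *Along a piece of phase curve that avoids $C$, the winding number is monotone. It is nonincreasing if $u_0<u_1$ and nondecreasing if $u_0>u_1$.*

Suppose now that the two crossings are consecutive upward crossings. The winding number is then 0 just to the right of the line above height $u_0$. It is 1 just to the left of the line at positive heights below $u_1$. Hence:

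**(W2)** *If $u_0<u_1$, a piece of phase curve whose interior avoids $C$ cannot lead from an upward crossing with speed above $u_0$ to one with speed below $u_1$.*

The same count shows that (W2) also holds with all three inequalities reversed.

### 4.3 Existence of a cycle

**Proposition 1.** *Let $Y\in\Omega$ be nonperiodic and transmit infinitely often. Then all its upward crossings of a transversal level have the same speed.*

**Proof.** Suppose that consecutive upward crossings $\sigma_0<\sigma_1$ of $\ell$ have speeds $u_0<u_1$. The case $u_0>u_1$ is the same with the speed inequalities reversed. Write $Y=\lim X^{t_j}$. For large $j$, let $C_j$ be the arc of $\pi$ between the corresponding crossings of $X$.

*Step 1: all upward crossings of $\ell$ by $Y$ before $\sigma_0$ have speed at most $u_0$.*

For each $s>0$, the pair $(Y,Y^s)$ has a regular time, and $V=\kappa$ there. So $V_{s'}=\kappa$ at one late time for all $s'$ near $s$, and hence at all later times. By compactness and Lemma 3(a), for any $0<\varepsilon<L$ we have
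$$\pi(t)\neq\pi(t+s)\qquad\text{for all }s\in[\varepsilon,L]\text{ and all large }t. \tag{3}$$

Take an upward crossing $\sigma<\sigma_0$ of $Y$. Consider the piece of $\pi$ between the crossings of $X$ that correspond to $\sigma$ and $\sigma_0$. For large $j$ its interior avoids $C_j$. Indeed, (3) covers pairs of times at least $\varepsilon$ apart. Closer pairs lie near the start of $C_j$, where $y$ is strictly increasing if $\varepsilon$ is small. If the speed at $\sigma$ exceeded $u_0$, this piece would contradict (W2).

*Step 2.* Put $Z=Y^{\sigma_1+1}$, and let $K$ be the closure of $\{Y^\theta:\theta\le\sigma_1+\frac12\}$. Then $Z\notin K$. Otherwise $Y$ would have upward crossings before $\sigma_1$ with speeds tending to $u_1$, contrary to Step 1.

So every pair $(Z,W)$ with $W\in K$ has a regular time, and $V=\kappa$ there by Lemma 3(b). Let $T$ be given by Lemma 4.

Since $Y\in\Omega$, after time $T$ the trajectory $X$ crosses $\ell$ upward with speed close to $u_1$, and later with speed close to $u_0$. By Lemma 4, the piece between these two crossings avoids $C_j$ for large $j$. This contradicts (W2). ∎

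**Proposition 2.** *The set $\Omega$ contains a cycle. If $\kappa\ge2$, every $Y\in\Omega$ with infinitely many transmissions in negative time is a cycle. If $\kappa\le1$, the same holds with positive time in place of negative time.*

**Proof.** Let $Y\in\Omega$ transmit infinitely often. If $Y$ is periodic, there is nothing to prove, so suppose it is not.

As $v$ is bounded, $y$ passes upward through some fixed unit interval infinitely often. Hence some transversal level has infinitely many upward crossings. We can choose the level so that these occur in any given time direction in which $Y$ transmits infinitely often.

Let $\sigma<\sigma'$ be two of these crossings, and put $s=\sigma'-\sigma$. Apply Proposition 1 to the nearby transversal levels. By continuity, $\dot y$ is the same positive function of $y$ near $\sigma$ as near $\sigma'$. So $y(t)=y(t+s)$ near $\sigma$, and (1) gives $Y=Y^s$ there.

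At the regular times of $(Y,Y^s)$ we have $V=\kappa$. By Lemma 2(c), the interval of agreement is unbounded to the right if $\kappa\ge2$, and to the left if $\kappa\le1$. Thus $Y$ is periodic on $[\sigma,\infty)$ in the first case and on $(-\infty,\sigma']$ in the second. Shifting along this half-line produces a cycle in $\Omega$.

Under the additional hypotheses, we may let $\sigma\to-\infty$ in the first case and $\sigma'\to+\infty$ in the second. Then $Y$ is periodic on $\mathbb R$. ∎

### 4.4 Uniqueness of the cycle

Let $P\in\Omega$ be a cycle and $O$ the set of its shifts. Suppose $\Omega\ne O$. Then $d(t)=\operatorname{dist}(X^t,O)$ has lower limit zero and positive upper limit. We will find three more cycles in $\Omega$ and show that $X$ cannot keep passing the middle one.

Fix a small $\varepsilon>0$ and times $t'_j\to\infty$ with $d(t'_j)\to0$. If $\kappa\ge2$, let $t_j$ be the first later time with $d=\varepsilon$. If $\kappa\le1$, let it be the last earlier such time. As $O$ is invariant, $|t_j-t_j'|\to\infty$.

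A limit $P_\varepsilon$ of $X^{t_j}$ is at distance $\varepsilon$ from $O$. All its negative shifts (if $\kappa\ge2$) or positive shifts (if $\kappa\le1$) are within $\varepsilon$ of $O$. For small $\varepsilon$ it therefore transmits infinitely often in that time direction. By Proposition 2 it is a cycle. Its greatest distance from $O$ is $\varepsilon$, so different values of $\varepsilon$ give different orbits.

These cycles have two properties.

First, *for small $\varepsilon$ and every $\theta$, the pair $(P,P_\varepsilon^\theta)$ has $V=\kappa$ at its regular times.* Such times exist, and by Lemma 2(d) the value does not depend on which one is used. By Lemma 2(a) the value is locally constant in $\theta$, hence constant. To identify it, fix $s$ that is not a period of $P$. For small $\varepsilon$ some $P^\theta_\varepsilon$ is close to $P^s$, and $(P,P^s)$ has $V=\kappa$ at a regular time.

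Second, *two distinct cycles in $\Omega$ cannot agree on a time interval.* By periodicity, a maximal interval of agreement would be bounded. Parts (c) and (d) of Lemma 2 would then contradict each other.

Choose three of the cycles $P_\varepsilon$, with $\varepsilon$ small. There is an interval of levels, transversal for all three, that each of them crosses upward. On this interval the crossing speeds of each cycle are finitely many continuous functions of the level. By the second property, functions belonging to different cycles do not agree on any subinterval.

Hence there is a level $\ell$ at which the greatest upward crossing speeds of the three cycles are distinct. Label the cycles $P_1,P_2,P_3$ so that these speeds satisfy $h_1<h_2<h_3$.

Let $C_j$ be arcs of $\pi$ approximating one period of $P_2$, starting and ending at its crossing with speed $h_2$. By the first property, Lemma 4 applies with $Z=P$ and $Y=P_2$. After the resulting time $T$, the trajectory $X$ crosses $\ell$ upward with speeds close to $h_1$, then $h_3$, then $h_1$.

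For large $j$ this stretch avoids $C_j$. Just before the three crossings, the winding numbers are at least 1, then 0, then at least 1. This contradicts (W1). Hence $\Omega=O$, and Theorem 1 is proved. ∎

**Corollary 1.** *Every bounded trajectory has a long-run average number of transmissions per unit time. It equals that of the cycle in case (i) and is zero in case (ii).*

**Proof.** Case (i) follows from the convergence of transmission times. Suppose the upper average rate is positive. Then some limit of the time averages of the point masses at $X^t$ is an invariant probability on $\Omega$ that charges the closed set of solutions transmitting in $[0,1]$. By Poincaré recurrence, some member of $\Omega$ transmits infinitely often. This excludes case (ii). ∎

## 5 Periodic Orbits

### 5.1 Systems of any order

For the scalar loop, Zhang *et al.* [2007] characterized the orbits that close at the first return and left the other periodic orbits aside. For system (1) there are no others.

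**Theorem 2.** *The phase curve of a nonconstant periodic trajectory is a Jordan curve, and $y$ has exactly one local maximum and one local minimum per period. Different periodic trajectories with the same offset have disjoint phase curves.*

**Proof.** Apply Lemma 1 to two periodic trajectories that never coincide. They may be shifts of one another. By Lemma 2(b),(d), $V$ is constant, so their phase points never meet. This gives the Jordan property and the last claim.

A Jordan curve has winding number at most one in absolute value. By the count in Sec. 4.2, each transversal level is therefore crossed upward at most once per period. Thus $y$ has a single interval of increase per period. ∎

**Theorem 3.** *Let $A$ be Hurwitz and put $q=\prod_i(-a_i)$.*

*(a) If $\operatorname{dist}(v(0),\mathbb Z)>|q|/(q+k)$, the trajectory approaches a cycle.*

*(b) If all $a_i<0$, then the system has a cycle for some offset if and only if $k>q$.*

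**Proof.** The characteristic polynomial of $A$ has the value $q+k$ at zero, so $q+k>0$. An equilibrium satisfies $q(y-v)=-(q+k)v$, and hence $|v|\le|q|/(q+k)$. Under the hypothesis of (a) there is no equilibrium with the given offset. Theorem 1 then gives case (i).

In (b), if $k>q$, part (a) applies to the offset $1/2$. Otherwise $|k|\le q$. Any cycle satisfies
$$y(t)=-\frac kq\int_0^\infty g(s)\,v(t-s)\,ds ,$$
where $g$ is a convolution of exponential densities. So $g>0$ on $(0,\infty)$ and $\int g=1$. As $v$ is periodic and nonconstant, $|y|<\max|v|$ at all times. But every value of $v$ is a value of $y$, which is a contradiction. ∎

### 5.2 The second-order system

Now let $n=2$ and let $A$ be Hurwitz, as in Zhang *et al.* [2007]. Then
$$\ddot y+p\dot y+qy=-kv,\qquad p=-(a_1+a_2)>0,\qquad q+k>0 .$$

**Theorem 4.** *(a) A nonconstant periodic trajectory with $N$ transmissions per period encloses the area $kN/(2p)$ in the phase plane. In particular, there is none if $k<0$.*

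*(b) For each offset there are finitely many such trajectories. They are nested and have different values of $N$.*

*(c) If such a trajectory has period $T$ and does not graze, its first-return map has derivative $e^{-pT}$. It is exponentially orbitally stable within its offset, and it persists under small changes of the parameters and of the offset.*

**Proof.** (a) Put
$$E=\tfrac12\dot y^2+\tfrac12qy^2+k\left(vy-\tfrac12v^2\right).$$
Between transmissions $\dot E=-p\dot y^2$, and at each transmission $E$ jumps by $k/2$. Over one period this gives $p\int\dot y^2dt=kN/2$. The integral is the enclosed area $\oint\dot y\,dy$.

(b) At a minimum of $y$ we have $qy+kv\le0$ and $v\ge y$. Since $k>0$ and $q+k>0$, it follows that $\min y\le0$. Similarly $\max y\ge0$.

By Theorem 2, each phase curve consists of an upper and a lower graph over the range of $y$. Any two are disjoint and their ranges intersect, so they are nested. Their areas differ, and by (a) so do their values of $N$. The areas are bounded, so only finitely many values of $N$ occur.

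(c) Between transmissions the planar vector field has divergence $-p$. By Liouville's formula, the passage from one transmission to the next, taking time $\Delta$, has derivative
$$\frac{\dot y(\text{start})}{\dot y(\text{end})}\,e^{-p\Delta}$$
in the coordinate $x_2$. Since $\dot y$ is continuous at transmissions, the product over one period is $e^{-pT}<1$. Without grazing, the return map is smooth in the state, the parameters and the offset. Persistence follows from the implicit function theorem. ∎

### 5.3 An example

Zhang *et al.* [2007, Sec. 6.4] report sensitive dependence for $a_1=1$, $b_1=2$, $a_2=b_2=-2$ and $\delta=1$, near the initial point $(2,1)$ in their coordinates. Here
$$\ddot y+\dot y-2y=-4v,\qquad y(0)=v(0)=2,\qquad \dot y(0)=4 .$$
We follow this trajectory by hand.

While $v$ is held, put $\zeta=y-2v$. Then $\dot y+2\zeta$ is proportional to $e^t$, and $\dot y-\zeta$ to $e^{-2t}$. Hence
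$$H=(\dot y+2\zeta)^2(\dot y-\zeta)$$
is constant, and at a turning point $H=-4\zeta^3$.

Let $G_c(u)=(u+2c)^2(u-c)$, which is increasing in $u>0$ when $c\ge0$. Suppose a level $v\ge0$ is entered with velocity $-u$ and left downward with speed $u'$. Conservation of $H$ gives
$$G_{v+1}(u')=G_v(u). \tag{4}$$

Initially $\dot y+2\zeta=0$, so the trajectory reaches $y=3$ with speed 2. At level 3 we have $H=80$, so it turns before reaching $y=4$. Evaluating (4) at the endpoints shows that it leaves the levels $3,2,1,0$ downward with speeds in
$$(3.3,\,3.4),\qquad(3.7,\,3.8),\qquad(3.5,\,3.65),\qquad(2.8,\,3).$$

By odd symmetry, it now suffices to follow a trajectory entering level 1 upward with speed $u\in(2,3]$. There $H=(u-2)^2(u+1)\in(0,4]$ and $\dot y+2\zeta>0$. So it reaches $y=2$ with speed $H^{1/3}\in(0,1.6)$. At level 2 we get $H\in(20.7,32)$, so it turns before $y=3$. By (4), it leaves the levels $2,1,0$ downward with speeds in
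$$(2.5,\,2.8),\qquad(2.6,\,2.9),\qquad(2.05,\,2.4).$$

Thus the half-return map sends $(2,3]$ into $(2.05,2.4)$. The times between transmissions stay bounded, and the trajectory stays away from grazing. By Theorems 1 and 4(c), it converges to an exponentially stable cycle through the five levels $-2,\dots,2$. Every sufficiently close initial point converges to the continuation of this cycle to its own offset. Two such trajectories can separate only by a slow drift in phase, since their limiting periods may differ.

**Remark 1.** The conserved offset accounts for families of similar attractors at slightly different positions, such as those reported by Zhang *et al.* [2007, Sec. 6.5]. An integrator or a delay that overshoots the threshold changes the offset at each transmission. It then defines a different system, to which Theorem 1 does not apply.

## 6 Chaos in a Plant with a Zero

The absence of zeros cannot be dropped from Theorem 1. Consider
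$$\dot x_1=x_1+x_2-\beta v,\qquad \dot x_2=x_2-\gamma v,\qquad y=x_1, \tag{5}$$
with the same protocol. The poles are real, but $\dot y$ now jumps at transmissions. The closed-loop matrix is Hurwitz exactly when $\beta>2$ and $\gamma>\beta-1$.

**Theorem 5.** *For all $(\beta,\gamma)$ sufficiently close to $(2,1)$, every infinite concatenation of the blocks $(-1,0)$ and $(-1,-2,-1,0)$ is the sequence of transmitted values of a bounded trajectory of (5). The times between its transmissions are bounded. Hence, for an open set of parameters with Hurwitz closed-loop matrix, the transmitted sequences have positive entropy and both alternatives of Theorem 1 fail for some trajectories.*

**Proof.** First take $(\beta,\gamma)=(2,1)$. Between transmissions, $e=y-v$ satisfies $\ddot e-2\dot e+e=0$. Suppose a threshold is reached with speed $u$. After the transmission, $e=0$ and the velocity in the direction of arrival is $u-2$. The motion continues in that direction if $u>2$ and reverses if $u<2$.

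In both cases $|e(t)|=|u-2|\,te^t$. The next threshold is therefore reached transversally, with speed
$$f(u)=g(|u-2|),\qquad\text{where}\quad g(e^{-t}/t)=1+1/t\quad(t>0).$$
The function $g$ is increasing. The values $t=4$, $1$ and $0.7$ give, respectively,
$$g(0.001)<1.25,\qquad g(0.4)>2,\qquad g(0.75)>2.4 .$$
Put $L=[1.25,1.999]$ and $R=[2.001,2.4]$. Then $f(L)$ contains $L\cup R$ in its interior, and $f(R)$ contains $L$ in its interior.

For nearby parameters, the passage map depends also on the level and on the direction of arrival. For $|v|\le3$, all these maps are continuous and uniformly close to $f$ on $L\cup R$. So they have the same covering properties, with reversal on $L$ and continuation on $R$.

Start with an upward arrival at level 0. The speed itinerary $LL$ produces the transmissions $(-1,0)$, and $LRLR$ produces $(-1,-2,-1,0)$. Both end with an upward arrival at level 0.

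Any concatenation of these itineraries uses only the transitions $L\to L$, $L\to R$ and $R\to L$. By the intermediate value theorem, each finite part is realized by a nonempty compact set of initial speeds. These sets are nested, so the whole concatenation is realized.

The number of transmitted words grows exponentially with their length. A concatenation that is not eventually periodic excludes alternative (i). The bounded times between transmissions exclude (ii). ∎

## 7 Conclusions

The continuous-time deadband loop of Zhang *et al.* [2007] is not chaotic, and neither is its analogue of any higher order with real poles and no zeros. Every bounded trajectory approaches one cycle or a set of equilibria and connecting orbits, and has an average transmission rate. Every periodic trajectory closes at its first return. For stable plants with a Hurwitz closed-loop matrix, cycles exist exactly when the static gain of the negative feedback loop exceeds one. In order two, a single zero is enough to allow robust chaos.

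Several problems remain open. We have not shown that grazing cycles and loops through equilibria are nongeneric, nor bounded the number of cycles when $n\ge3$. The proof does not cover complex poles, or deadbands in both the sensor and the actuator channel. The discrete-time loop does not conserve the offset, and no claim is made about it here.
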